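\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate[1]{label=\textup{(\roman*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\ve}{\varepsilon}
\newcommand{\tE}{\widetilde E}
\newcommand{\tcE}{\widetilde{\mathcal E}}
\newcommand{\Emin}{E_{\min}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{mainthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
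\numberwithin{equation}{section}

\begin{document}
\title{Traveling waves for the fractional Gross--Pitaevskii equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Gross--Pitaevskii equation with dispersion $(-\Delta)^s$, $1/2<s<1$, for fields of modulus one at infinity. In dimension $N\geq3$ we construct a smooth traveling wave of finite energy for every speed between zero and the Landau speed. In dimensions one and two we do so for almost every such speed. The main ingredient is a local estimate showing that the potential energy of an approximate solution cannot spread out while it remains comparable to the kinetic energy.

For $N\geq2$ we also prove that the energy at fixed momentum has minimizers above a positive threshold and none below it. The minimizers are axisymmetric traveling waves, and they form an orbitally stable set throughout the energy-subcritical range.
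\end{abstract}

\noindent{\em Keywords:} fractional Schr\"odinger equation, Gross--Pitaevskii equation, traveling waves, Landau speed, nonzero conditions at infinity, orbital stability.

\section{Introduction}
\subsection{The problem}
This paper concerns the fractional Gross--Pitaevskii equation
\begin{equation}\label{FGP}\tag{FGP}
i\partial_t\Psi=(-\Delta)^s\Psi-(1-|\Psi|^2)\Psi\quad\text{in }\R^N\times\R,\qquad \tfrac12<s<1,
\end{equation}
for complex fields such that $|\Psi|\to1$ as $|x|\to\infty$. Fractional dispersion occurs in Laskin's quantum mechanics \cite{Laskin} and in the continuum limit of lattices with long-range coupling \cite{KLS}. It is used in models of condensates and has been realized in nonlinear optics; see \cite{Malomed,DDAK} and their references.

Let $k(h)=C_{N,s}|h|^{-N-2s}$ be normalized by $\int k(h)(1-\cos(\xi\cdot h))\,dh=|\xi|^{2s}$. The Hamiltonian of \eqref{FGP} is
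\[
E(u)=K(u)+\frac14\int_{\R^N}(1-|u|^2)^2,\qquad
K(u)=\frac14\iint k(x-y)|u(x)-u(y)|^2\,dx\,dy .
\]
Writing $x=(x_1,x_\perp)$, a traveling wave of speed $c$ is a solution $\Psi(x,t)=u(x_1-ct,x_\perp)$. Its profile solves
\begin{equation}\label{TW}\tag{TW$_c$}
(-\Delta)^su+ic\,\partial_1u=(1-|u|^2)u\quad\text{in }\R^N.
\end{equation}
We ask for which $c>0$ this equation has a nonconstant solution of finite energy, and whether some of these solutions are stable.

For $s=1$ these questions form the program of Jones and Roberts \cite{JR}. Slow waves were constructed in \cite{BS,BOS}. Minimizers of the energy at fixed momentum were obtained in \cite{BGS}, and their stability in \cite{CM}. There are no waves faster than sound \cite{Gravejat}. Mari\c s \cite{Maris13} proved existence for every subsonic speed when $N\geq3$. In the plane, Bellazzini and Ruiz \cite{BR} reached almost every subsonic speed, and Gui, Lai, Qin and Wei \cite{GLQW} have recently reached all of them. When the Laplacian is kept and the interaction is nonlocal, one-dimensional waves were obtained at fixed momentum by de Laire and Mennuni \cite{dLM}, and at fixed speed by de Laire and L\'opez-Mart\'inez \cite{dLLM}.

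For $s<1$, traveling waves that vanish at infinity are known for the focusing equation \cite{HS17}, and the layer solution of Cabr\'e and Sire \cite{CabreSire} solves \eqref{TW} with $N=1$ and $c=0$. We know of no earlier existence theorem for finite energy solutions of \eqref{TW} with $c\neq0$, for any $s<1$ and in any dimension. Several tools of the classical theory are missing here. The term $ic\,\partial_1u$ cannot be removed by a change of gauge. The kinetic energy does not split into a local density part and a local phase part. The one-dimensional equation is not an ODE, and its solutions have not been classified. Finally, the cubic term is energy-supercritical when $N>4s$, which already happens in $\R^3$.

\subsection{The Landau speed}
Small perturbations of the constant $1$ with wave vector $\xi$ oscillate at the frequency $\sqrt{|\xi|^{2s}(|\xi|^{2s}+2)}$. Their phase velocity tends to infinity as $\xi\to0$, so there is no finite speed of sound. The relevant threshold is the least phase velocity, or \emph{Landau speed} $c_*$:
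\begin{equation}\label{cstar}
c_*^2=\min_{\kappa>0}\kappa^{2s-2}(\kappa^{2s}+2)=\frac{2s}{2s-1}\Big(\frac{2s-1}{2-2s}\Big)^{(1-s)/s}.
\end{equation}
The minimum is nondegenerate and is attained only at $\kappa_*=\big(\frac{2-2s}{2s-1}\big)^{1/(2s)}$. It thus lies at a nonzero wave number, as it does for rotons in helium; see \cite{dLDLM} for the role of this speed in models with nonlocal interaction. As $s\to1$, $c_*$ tends to the classical speed of sound $\sqrt2$. For $s<1/2$ and for $s>1$ the infimum in \eqref{cstar} is zero.

\subsection{Main results}
Our first theorem deals with a prescribed speed. Here $C_b^\infty$ denotes the smooth functions that are bounded together with all their derivatives.

\begin{mainthm}\label{thm:speed}
Let $s\in(1/2,1)$. Equation \eqref{TW} has a nonconstant solution $u\in C_b^\infty(\R^N)$ with $E(u)<\infty$
\begin{enumerate}
\item for every $c\in(0,c_*)$, if $N\geq3$;
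\item for almost every $c\in(0,c_*)$, if $N=1$ or $N=2$.
\end{enumerate}
\end{mainthm}

Since $1-|u|^2$ is Lipschitz and square integrable, these solutions satisfy $|u|\to1$ at infinity.

We next prescribe the momentum. For $N\geq2$, let $2^*=2N/(N-2s)$ and
\[
\cE=\{u\in1+L^{2^*}(\R^N):E(u)<\infty\},\qquad
d(u,v)=K(u-v)^{1/2}+\big\lVert|u|^2-|v|^2\big\rVert_{2}.
\]
The momentum is formally $P(u)=\frac12\int\langle-i\partial_1u,u-1\rangle$, where $\langle z,z'\rangle=\Re(z\overline{z'})$. We define it on all of $\cE$ in Section~\ref{sec:momentum}. For $q\geq0$ we set
\[
\Emin(q)=\inf\{E(u):u\in\cE,\ P(u)=q\},
\]
and we denote by $\cS_q$ the set of minimizers.

\begin{mainthm}\label{thm:curve}
Let $s\in(1/2,1)$ and $N\geq2$. There is $q_*\in(0,\infty)$ with the following properties.
\begin{enumerate}
\item The function $\Emin$ is increasing and concave. It equals $c_*q$ on $[0,q_*]$, it is strictly concave on $[q_*,\infty)$, and $\Emin(q)/q\to0$ as $q\to\infty$.
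\item The set $\cS_q$ is empty for $0<q<q_*$ and nonempty for $q>q_*$. In the latter case, every sequence in $\cE$ with $P(u_n)\to q$ and $E(u_n)\to\Emin(q)$ has a subsequence that, after translations, converges in $(\cE,d)$ to an element of $\cS_q$.
\item If $q>q_*$ and $u\in\cS_q$, then $u\in C_b^\infty(\R^N)$, and $u$ solves \eqref{TW} for some $c\in(0,c_*)$ lying between the one-sided derivatives of $\Emin$ at $q$. After a translation, $u$ depends only on $x_1$ and $|x_\perp|$.
\end{enumerate}
\end{mainthm}

The threshold is positive even in the plane, where the classical equation has minimizers at every momentum \cite{BGS}. Theorems~\ref{thm:speed} and~\ref{thm:curve} include the energy-supercritical cases. In the subcritical range, that is, for $N=2$ and for $N=3$ with $s>3/4$, we also obtain stability.

\begin{mainthm}\label{thm:stab}
Let $s\in(1/2,1)$ and $2\leq N<4s$. For each $\Psi_0\in\cE$, equation \eqref{FGP} has a unique solution with $\Psi(0)=\Psi_0$, $\Psi-\Psi_0\in C(\R,H^s)$ and $\Psi\in L^2_{\rm loc}(\R,L^\infty)$. It conserves $E$ and $P$. Given $q>q_*$ and $\ve>0$, there is $\delta>0$ such that
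\[
d(\Psi_0,\cS_q)\leq\delta\quad\Longrightarrow\quad\sup_{t\in\R}d(\Psi(t),\cS_q)\leq\ve .
\]
\end{mainthm}

We have not been able to remove the exceptional null set in Theorem~\ref{thm:speed}(ii). We make no claim about speeds $c\geq c_*$, nor about minimizers at $q=q_*$.

Let us describe the proofs. Both constructions use a bound of the momentum by the energy, with any constant below $c_*$. As in \cite[Section~2]{dLM}, it comes from an inequality between Fourier symbols. To reach that inequality we factor out a slowly varying phase and cut off the tail of $k$.

For Theorem~\ref{thm:speed} we use a mountain pass argument. Following Jeanjean \cite{Jeanjean}, we add dilation parameters, so that the Palais--Smale sequences almost satisfy the Pohozaev identities. Struwe's monotonicity argument \cite{Struwe} bounds their energy for almost every speed, as in \cite{BR,dLLM}. The new point is Lemma~\ref{lem:gap}, which uses $s<1$ in an essential way. It rules out vanishing, and for $N\geq3$ it bounds the energy at \emph{every} speed. Indeed, the action controls the transverse derivatives, as in \cite{Maris13}. If the energy were unbounded, we could then select a line along which the sequence converges to a nontrivial one-dimensional wave with too little energy to exist. Slices parallel to the direction of motion are also used in \cite{GLQW}, together with a phase plane analysis that has no counterpart here.

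The concavity in Theorem~\ref{thm:curve} is proved by reflection, as in \cite{BGS} and, for nonlocal interactions, in \cite{dLM}. The reflection inequality for $K$ is due to Lopes and Mari\c s \cite{LM}, and the symmetry argument is that of \cite{LM,Maris09}.

Section~\ref{sec:apriori} contains the estimates for exact and approximate solutions, and Section~\ref{sec:momentum} those for the momentum. Theorem~\ref{thm:speed} is proved in Section~\ref{sec:PS}, Theorem~\ref{thm:curve} in Sections~\ref{sec:curve} and~\ref{sec:compact}, and Theorem~\ref{thm:stab} in Section~\ref{sec:stab}.

\section{Some a priori estimates}\label{sec:apriori}
We write $L=(-\Delta)^s$ and $A=L+ic\,\partial_1$, with $c\in[0,c_*]$. The Fourier transform is unitary, so that $K(w)=\frac12\int|\xi|^{2s}|\hat w|^2$. We set
\[
\delta_hu=u(\cdot+h)-u,\qquad \Gamma(u)=\frac14\int k(h)|\delta_hu|^2\,dh,\qquad \omega(x)=(1+|x|)^{-N-2s},
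\]
and $Q=(-\frac12,\frac12)^N$. Thus $K(u)=\int\Gamma(u)$. Since $|L\phi|\leq C_\phi\,\omega$ for Schwartz functions $\phi$, the operator $A$ is continuous from $L^1(\omega\,dx)$ to the tempered distributions. We fix a radial $\chi\in C_c^\infty$ with $0\leq\chi\leq1$ and $\chi=1$ on the unit ball, and denote by $\Pi_R$ the Fourier multiplier with symbol $\chi(\xi/R)$.

We shall work with a truncated nonlinearity. For $m\geq1$, to be chosen in Lemma~\ref{lem:reg}, let
\[
f(\rho)=\max(1-\rho,-m),\qquad F(z)=f(|z|^2)z,\qquad W(z)=-\frac12\int_1^{|z|^2}f,
\]
and $g(z)=\operatorname{sign}(|z|-1)\,W(z)^{1/2}$. Then $\nabla W=-F$, and $W(z)\leq\frac14(1-|z|^2)^2$ with equality for $|z|^2\leq m+1$. The functions $F$ and $g$ are Lipschitz on $\C$, and
\begin{equation}\label{gF}
\begin{gathered}
C^{-1}\big||z|-1\big|\leq|g(z)|\leq C\big||z|-1\big|,\qquad |F|\leq C|g|,\\
|g(1+v)-\Re v|+|F(1+v)+2\Re v|\leq C|v|^2 .
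\end{gathered}
\end{equation}
The corresponding energies are
\[
V(u)=\int W(u),\qquad V_u(x)=\int_{x+Q}W(u),\qquad \tE=K+V\leq E.
\]
Any function with $V(u)<\infty$ belongs to $L^2+L^\infty$.

Let $R_0^{2s-1}=2c_*$. The symbol $|\xi|^{2s}-c\xi_1$ of $A$ is at least $|\xi|^{2s}/2$ for $|\xi|\geq R_0$. For $R\geq R_0$, let $G_R$ be the convolution kernel of $(1-\Pi_R)A^{-1}$. By a dyadic decomposition, $G_R$ is a sum over $\lambda=2^jR$, $j\geq0$, of terms $\lambda^{N-2s}\phi_\lambda(\lambda x)$, where the $\phi_\lambda$ lie in a bounded subset of the Schwartz space that does not depend on $c$ or $R$. Hence
\begin{equation}\label{GR}
\norm{G_R}_1\leq CR^{-2s},\qquad\norm{\nabla G_R}_1\leq CR^{1-2s},\qquad G_R\in L^{2N/(2N-1)},
\end{equation}
and, whenever $u$ and $Au$ belong to $L^2+L^\infty$,
\begin{equation}\label{param}
u=\Pi_Ru+G_R*Au .
\end{equation}

\begin{lem}\label{lem:reg}
There is $m$, depending only on $N$ and $s$, such that the following holds both in dimension $N$ and in dimension one. If $c\in[0,c_*]$, $\tE(u)<\infty$ and $Au=F(u)$, then $|u|^2\leq m+1$. Hence $u$ solves \eqref{TW} and $E(u)=\tE(u)$. Moreover $u\in C_b^\infty$, $\nabla u\in L^2$ and $\norm{\nabla u}_\infty\leq C(N,s)$.
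\end{lem}

\begin{proof}
We have $\Pi_Ru\in L^\infty$ and $|F(u)|\leq m|u|$. By \eqref{GR}, \eqref{param} and Young's inequality, the property $u\in L^r+L^\infty$ remains true when $1/r$ is lowered by $1/(2N)$. Starting from $r=2$, we reach $M:=\norm u_\infty<\infty$ in $N$ steps. Note that $M\geq1$.

Assume $m^{1/(2s)}\geq R_0$ and take $R=m^{1/(2s)}$ in \eqref{param}. This gives
\[
\norm{\nabla u}_\infty\leq C(R+mR^{1-2s})M\leq C_0\,m^{1/(2s)}M,
\]
with $C_0$ independent of $m$. So $F(u)$ is Lipschitz, \eqref{param} yields $u\in W^{2,\infty}$, and the equation holds pointwise. Choose $x_n$ with $|u(x_n)|\to M$. Splitting the singular integral that defines $L$ at $|h|=\ve$, we find
\[
\langle Lu(x_n),u(x_n)\rangle\geq-C\ve^{2-2s}-C_\ve\,(M-|u(x_n)|),
\]
so the left-hand side has a nonnegative lower limit. Taking the scalar product of the equation with $u(x_n)$, we obtain
\[
-f(M^2)M^2\leq c_*\norm{\nabla u}_\infty M\leq c_*C_0\,m^{1/(2s)}M^2.
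\]
Since $2s>1$, we can fix $m$ with $c_*C_0m^{1/(2s)}<m$ in both dimensions. Then $f(M^2)>-m$, that is, $M^2<m+1$. Now $F(u)=(1-|u|^2)u$, and \eqref{param} gives $u\in C_b^\infty$ by induction. Finally $|\nabla\Pi_Ru|^2\leq C\Gamma(u)$ and $F(u)\in L^2$, so that $\nabla u\in L^2$.
\end{proof}

The number $m$ is fixed from now on. In dimension one we need a virial identity.

\begin{lem}\label{lem:virial}
If $N=1$ and $u$ is as in Lemma~\ref{lem:reg}, then $(2s-1)K(u)=V(u)$.
\end{lem}

\begin{proof}
We test the equation with $Xu'$, where $X(x)=x\chi(x/R)$. The term containing $c$ vanishes pointwise, and $\int\langle F(u),Xu'\rangle=\int W(u)X'$. Furthermore,
\begin{align*}
\int\langle Lu,Xu'\rangle&=\frac14\iint k(x-y)\big(X(x)\partial_x+X(y)\partial_y\big)|u(x)-u(y)|^2\\
&=\frac14\iint k(x-y)|u(x)-u(y)|^2\Big((1+2s)\frac{X(x)-X(y)}{x-y}-X'(x)-X'(y)\Big).
\end{align*}
Here we integrated by parts on $\{|x-y|>\ve\}$; the boundary terms are $O(\ve^{2-2s})$. The last factor is bounded uniformly in $R$ and tends to $2s-1$ as $R\to\infty$. We conclude by dominated convergence.
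\end{proof}

Let $(u)_Q$ be the mean of $u$ on $Q$. Since $\omega(y)\leq Ck(y-x)$ for $x\in Q$, Jensen's inequality and \eqref{gF} give
\begin{equation}\label{poinc}
\int\omega\,|u-(u)_Q|^2\leq C\int_Q\Gamma(u),\qquad \big(|(u)_Q|-1\big)^2\leq C\int_Q\big(\Gamma(u)+W(u)\big).
\end{equation}

\begin{lem}\label{lem:loc}
Suppose that $\int\omega\,\Gamma(w_n)$ and $(w_n)_Q$ are bounded. Then a subsequence converges to some $w\in L^2(\omega\,dx)$, almost everywhere and in $L^2_{\rm loc}$, and $Aw_n\to Aw$ as distributions.
\end{lem}

\begin{proof}
By \eqref{poinc}, the sequence is bounded in $L^2(\omega\,dx)$ and in $H^s_{\rm loc}$. Rellich's theorem gives convergence in $L^2_{\rm loc}$ along a subsequence. As $\omega$ is integrable, the convergence also holds in $L^1(\omega\,dx)$.
\end{proof}

We come to the main estimate of this section. It reflects the fact that a long wave with wave number $\kappa$ has kinetic energy density of order $\kappa^{2s}$, but potential energy density of order only $\kappa^2$.

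\begin{lem}\label{lem:gap}
Let $c\in[0,c_*)$. Suppose that $\tE(u_n)<\infty$, that $r_n=Au_n-F(u_n)\in L^2$, and that $V_{u_n}(0)>0$. If
\[
\int\omega\,\Gamma(u_n)=O\big(V_{u_n}(0)\big)\qquad\text{and}\qquad\int\omega\,|r_n|^2=o\big(V_{u_n}(0)\big),
\]
then $\liminf V_{u_n}(0)>0$.
\end{lem}

\begin{proof}
Assume that $\lambda_n^2:=V_{u_n}(0)\to0$ along a subsequence. After multiplying $u_n$ by a constant of modulus one, we have $(u_n)_Q\geq0$, and then $(u_n)_Q=1+O(\lambda_n)$ by \eqref{poinc}. Lemma~\ref{lem:loc} applies to $w_n=(u_n-1)/\lambda_n$; let $w=a+ib$ be a limit. The functions $F$ and $g$ are Lipschitz and satisfy \eqref{gF}. Therefore $F(u_n)/\lambda_n\to-2a$ and $g(u_n)/\lambda_n\to a$ in $L^2_{\rm loc}$, and
\[
(L+2)a=c\,\partial_1b,\qquad Lb=-c\,\partial_1a,\qquad\int_Qa^2=1 .
\]
On $\R^N\setminus\{0\}$, the distributions $\hat a$ and $\hat b$ are annihilated by the smooth function $|\xi|^{2s}(|\xi|^{2s}+2)-c^2\xi_1^2$, which is positive because $c<c_*$. Thus $w$ is a polynomial. Since $s<1$, the only polynomials in $L^2(\omega\,dx)$ are the constants. The first equation then gives $a=0$, a contradiction.
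\end{proof}

We shall select points by the following remark. If $\alpha,\beta\geq0$ are integrable, then
\begin{equation}\label{select}
\int\alpha>0,\quad\int\beta\leq M\int\alpha\quad\Longrightarrow\quad\{\alpha>0,\ \beta\leq M\alpha\}\text{ has positive measure.}
\end{equation}

\begin{cor}\label{cor:nonvan}
Let $c\in[0,c_*)$.
\begin{enumerate}
\item If $0<V(u_n)<\infty$, $K(u_n)=O(V(u_n))$ and $\norm{Au_n-F(u_n)}_2^2=o(V(u_n))$, then $\liminf\norm{V_{u_n}}_\infty>0$.
\item There is $\ve_0>0$ such that every one-dimensional solution of $Au=F(u)$ with $\tE(u)<\infty$ satisfies either $V(u)=0$ or $V(u)>\ve_0^2$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $r_n=Au_n-F(u_n)$, and take $t_n\to\infty$ with $t_n\norm{r_n}_2^2\leq V(u_n)$. Apply \eqref{select} to $\alpha=V_{u_n}$ and $\beta=\omega*(\Gamma(u_n)+t_n|r_n|^2)$, and translate one of the resulting points to the origin. Lemma~\ref{lem:gap} gives (i). By Lemma~\ref{lem:virial}, a sequence of one-dimensional solutions with $0<V(u_n)\to0$ would contradict (i). This proves (ii).
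\end{proof}

\section{The momentum and its control by the energy}\label{sec:momentum}
For $v\in H^s$ let $p(v)=\frac12\int\xi_1|\hat v|^2=\int\Re v\,\partial_1\Im v$, where the last integral is a duality bracket. We call $(\theta,v)$ a \emph{polar pair} for $u$ if $\theta$ is real and Lipschitz, $\nabla\theta\in L^2$, $v\in H^s$ and $u=e^{i\theta}(1+v)$. For such a pair we put
\begin{gather*}
\cP(\theta,v)=p(v)+\frac12\int(2\Re v+|v|^2)\,\partial_1\theta,\\
\gn=\norm{\nabla\theta}_2+\norm v_{H^s},\qquad\gm=\norm{\nabla\theta}_\infty+\sup_x\norm v_{L^2(x+Q)} .
\end{gather*}
If in addition $e^{i\theta}-1\in L^2$, expanding the quadratic form $p$ at $(e^{i\theta}-1)+e^{i\theta}v$ gives
\begin{equation}\label{gauge}
p\big(e^{i\theta}(1+v)-1\big)=\cP(\theta,v)+\frac12\int\partial_1(\theta-\sin\theta).
\end{equation}
The last integral converges absolutely, and it vanishes if $\theta\to0$ at infinity.

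Whenever $u$ has a polar pair with $\theta\to0$ at infinity, we define
\[
P(u)=\cP(\theta,v).
\]
This does not depend on the pair. Indeed, if $(\theta',v')$ is another one and $\phi=\theta-\theta'$, then $e^{i\phi}-1=v'-e^{i\phi}v\in L^2$. So \eqref{gauge} gives $p(v')=\cP(\phi,v)$, which amounts to $\cP(\theta',v')=\cP(\theta,v)$. In particular $P(1+w)=p(w)$ for $w\in H^s$. Using the pair $(\theta,v+e^{-i\theta}w)$, we get more generally
\begin{equation}\label{dP}
P(u+w)=P(u)+\int\langle-i\partial_1u,w\rangle+p(w),\qquad w\in H^s .
\end{equation}

To construct polar pairs, fix a mollifier $0\leq\varphi\in C_c^\infty$ and let $u_\flat=\varphi*u$. By the Cauchy--Schwarz inequality, $|u-u_\flat|^2+|\nabla^ju_\flat|^2\leq C_j\Gamma(u)$ for $j\geq1$. Also $K(u_\flat)\leq K(u)$. Hence
\begin{equation}\label{moll}
\norm{u-u_\flat}_{H^s}+\norm{\nabla u_\flat}_{H^j\cap W^{j,\infty}}\leq C_jK(u)^{1/2},\qquad
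\big\lVert|u_\flat|-1\big\rVert_{L^2\cap L^\infty}\leq C\tE(u)^{1/2}.
\end{equation}
For $N\geq2$ let $\tcE=\{u\in1+L^{2^*}:\tE(u)<\infty\}$. This set contains $\cE$ and $1+H^s$, and its elements satisfy Sobolev's inequality $\norm{u-1}_{2^*}\leq CK(u)^{1/2}$. The next lemma shows that $P$ is defined on $\tcE$.

\begin{lem}\label{lem:pair}
Let $N\geq2$. Every $u\in\tcE$ with $\tE(u)\leq E_0$ has a polar pair such that $\theta\to0$ at infinity and
\[
\norm\theta_{2^*}+K(\theta)+\norm\theta_{W^{2,\infty}}+\gn\leq C(E_0),\qquad\gm\leq C\sup_x\norm{u-1}_{L^2(x+Q)}.
\]
\end{lem}

\begin{proof}
Choose $\Theta\in C_c^\infty(\C,\R)$ with $\Theta(z)=\arg z$ for $|z-1|\leq1/2$, and set $\theta=\Theta(u_\flat)$. The bounds on $\theta$ follow from \eqref{moll} and Sobolev's inequality. They imply that $\theta\to0$ at infinity. We have
\[
v=H(u_\flat)+e^{-i\theta}(u-u_\flat),\qquad H(z)=e^{-i\Theta(z)}z-1 .
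\]
The function $H$ is Lipschitz and $|H(z)|^2\leq(|z|-1)^2+C|z-1|^{2^*}$, so $H(u_\flat)$ is bounded in $H^1$. The second term is bounded in $H^s$, since bounded Lipschitz functions are multipliers of $H^s$. For the last estimate we use $|v|\leq|u-1|+|\theta|$ and $\norm{u_\flat-1}_{W^{1,\infty}}\leq C\sup_x\norm{u-1}_{L^2(x+Q)}$.
\end{proof}

\begin{lem}\label{lem:landau}
Let $N\geq1$ and $c\in(0,c_*)$. There is $C$ such that every polar pair satisfies
\begin{equation}\label{landau}
c\,|\cP(\theta,v)|\leq\tE(u)+C\gm\gn^2 .
\end{equation}
Moreover, $\cP(\theta,v)\to0$ along any sequence of pairs for which $\gn$ is bounded, $\gm\to0$ and $V(u)\to0$.
\end{lem}

\begin{proof}
For $\Lambda>0$ let
\[
K_\Lambda(u)=\frac14\int_{|h|\leq\Lambda}k(h)\norm{\delta_hu}_2^2\,dh,\qquad\ell(\xi)=\int_{|h|\leq\Lambda}k(h)(1-\cos(\xi\cdot h))\,dh .
\]
We first choose $\Lambda$ and $R$ so that
\begin{equation}\label{symbol}
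c^2|\xi|^2\leq\ell(\xi)\big(\ell(\xi)+2\chi(\xi/R)^2\big)\quad\text{for all }\xi .
\end{equation}
Keeping only $|h|\leq1/|\xi|$ in the integral, we see that $\ell(\xi)\geq C^{-1}|\xi|^2\min(\Lambda,1/|\xi|)^{2-2s}$. So there is $\kappa_0>0$ such that $2\ell(\xi)\geq c^2|\xi|^2$ whenever $|\xi|\leq\kappa_0$ and $\Lambda\geq1/\kappa_0$. Also $\ell(\xi)\geq|\xi|^{2s}-C\Lambda^{-2s}$, so we can fix $\Lambda\geq1/\kappa_0$ such that $\ell(\xi)\geq(c/c_*)|\xi|^{2s}$ for $|\xi|\geq\kappa_0$. Take $R\geq\max(\kappa_0,R_0)$. Then \eqref{symbol} holds for $|\xi|\leq\kappa_0$. It holds for $\kappa_0\leq|\xi|\leq R$ by \eqref{cstar}, and for $|\xi|\geq R$ because $|\xi|^{2s}\geq c_*|\xi|$ there.

Set $a=\Re v$ and $b=\Im v+\theta$. Then
\begin{equation}\label{Pquad}
\Big|\cP(\theta,v)-\int a\,\partial_1b\Big|\leq\gm\gn^2,
\end{equation}
and \eqref{symbol} together with Plancherel's theorem gives
\begin{equation}\label{quad}
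c\,\Big|\int a\,\partial_1b\Big|\leq K_\Lambda(a+ib)+\norm{\Pi_Ra}_2^2 .
\end{equation}
Both terms on the right are at most $C\gn^2$. We now compare them with $K(u)$ and $V(u)$. For $|h|\leq\Lambda$, the function
\[
e^{-i\theta}\delta_hu-\delta_h(a+ib)=(e^{i\delta_h\theta}-1)\,v(\cdot+h)+(e^{i\delta_h\theta}-1-i\delta_h\theta)
\]
has $L^2$ norm at most $C|h|\gm\gn$. Hence
\[
K_\Lambda(a+ib)^{1/2}\leq K(u)^{1/2}+C\gm\gn .
\]
Next, $|a-g(u)|\leq C|v|^2$ by \eqref{gF}. As the kernel of $\Pi_R$ is a Schwartz function, $\Pi_R(a-g(u))$ is bounded by $C\gn^2$ in $L^1$ and by $C_R\gm^2$ in $L^\infty$. Thus, for every $R>0$,
\begin{equation}\label{lowa}
\norm{\Pi_Ra}_2\leq V(u)^{1/2}+C_R\gm\gn .
\end{equation}
For nonnegative numbers, $X\leq Y+Z$ implies $X^2\leq Y^2+2XZ$. So the right-hand side of \eqref{quad} is at most $\tE(u)+C\gm\gn^2$, and \eqref{landau} follows from \eqref{Pquad}.

For the last assertion, \eqref{lowa} shows that $\Pi_Ra\to0$ in $L^2$ for each $R$. Since $a$ is bounded in $H^s$ and $1-s<s$, we get $a\to0$ in $H^{1-s}$. As $\partial_1b$ is bounded in $H^{s-1}$, \eqref{Pquad} gives the conclusion.
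\end{proof}

If $N=1$, $u\in1+H^s$ and $u_\flat$ does not vanish, we denote by $\deg u$ the winding number of $u_\flat$ around the origin. It is locally constant in $1+H^s$. If $N\geq2$, we set $\deg u=0$.

\begin{cor}\label{cor:small}
For $c\in(0,c_*)$ there is $\ve_1(c)>0$ with the following property. Let $u\in1+H^s$ if $N=1$, or $u\in\tcE$ if $N\geq2$. If $\tE(u)\leq\ve_1(c)$, then $|u_\flat|\geq1/2$ and
\[
c\,|P(u)-\pi\deg u|\leq\tE(u).
\]
\end{cor}

\begin{proof}
By \eqref{moll}, we have $|u_\flat|\geq1/2$ if $\ve_1$ is small, so $u_\flat=|u_\flat|e^{i\theta}$ with $\theta$ smooth. With $v=|u_\flat|-1+e^{-i\theta}(u-u_\flat)$, we get a polar pair for $u$ such that $\gm+\gn\leq C\tE(u)^{1/2}$. Lemma~\ref{lem:landau}, used with a speed in $(c,c_*)$, gives $c|\cP(\theta,v)|\leq\tE(u)$ for $\ve_1$ small. Now $u_\flat\to1$ at infinity. If $N\geq2$, we may therefore assume that $\theta\to0$, and then $P(u)=\cP(\theta,v)$. If $N=1$, \eqref{gauge} reads $P(u)=\cP(\theta,v)+\pi\deg u$.
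\end{proof}

We close the section with two families of test functions.

\begin{lem}\label{lem:test}
\begin{enumerate}
\item For each $c>0$ there is $w\in C_c^\infty$ with $E(1+w)<c\,p(w)$.
\item For each $q>0$ there are $w_n\in C_c^\infty$ with $p(w_n)=q$ and $E(1+w_n)\to c_*q$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\zeta\in C_c^\infty$ satisfy $0\leq\zeta\leq1$ and $\zeta=1$ on the unit ball. For (i), take $w=\zeta(x/R)(e^{i\kappa x_1}-1)$, with $\kappa>0$ so small that $\kappa^{2s}<c\kappa$. Then $|1+w|\leq1$, with equality where $\zeta(x/R)\in\{0,1\}$. As $R\to\infty$, the function $R^{-N}|\hat w|^2$ concentrates with mass $\norm\zeta_2^2$ at each of the points $0$ and $\kappa e_1$. Hence
\[
\limsup_{R\to\infty}R^{-N}\big(E(1+w)-c\,p(w)\big)\leq\frac12(\kappa^{2s}-c\kappa)\norm\zeta_2^2+\frac14\big|\{0<\zeta<1\}\big|,
\]
which is negative if the transition layer of $\zeta$ is thin.

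For (ii), take
\[
w=tR^{-N/2}\zeta(x/R)\big(\kappa_*^s\cos(\kappa_*x_1)+i(\kappa_*^{2s}+2)^{1/2}\sin(\kappa_*x_1)\big).
\]
As $R\to\infty$ with $t$ bounded, $w$ is bounded in $L^2$ and tends to zero uniformly. So $E(1+w)=K(w)+\norm{\Re w}_2^2+o(1)$, and we find
\[
E(1+w)=\tfrac12t^2c_*^2\kappa_*^2\norm\zeta_2^2+o(1),\qquad p(w)=\tfrac12t^2c_*\kappa_*^2\norm\zeta_2^2+o(1).
\]
It remains to choose $t=t(R)$ so that $p(w)=q$.
\end{proof}

\section{Palais--Smale sequences and proof of Theorem~\ref{thm:speed}}\label{sec:PS}
We consider the action $J_c=\tE-cP$ on $1+H^s$. Its differential $J_c'(u)=Au-F(u)\in H^{-s}$ is a Lipschitz function of $u$. We split $K=K_1+K_\perp$, where
\[
K_\perp(1+w)=\frac12\int|\xi|^{2s-2}|\xi_\perp|^2|\hat w|^2 .
\]
The functions $K^{1/2}$, $K_\perp^{1/2}$ and $V^{1/2}$ are Lipschitz on $1+H^s$.

Fix $c_0\in(0,c_*)$, and let $w_0$ be given by Lemma~\ref{lem:test}(i) for the speed $c_0$. Since $c_0$ is arbitrary, it suffices to treat $c\in(c_0,c_*)$. For these speeds $J_c(1+w_0)<0=J_c(1)$. Let $\cG$ be the set of continuous paths $\gamma:[0,1]\to1+H^s$ from $1$ to $1+w_0$, and let
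\[
\mu(c)=\inf_{\gamma\in\cG}\max_{t}J_c(\gamma(t)).
\]

\begin{lem}\label{lem:barrier}
There is $\delta=\delta(c)>0$ such that, for all $\gamma\in\cG$ and $t\in[0,1]$,
\[
\tE(\gamma(t))\leq\delta\quad\Longrightarrow\quad J_c(\gamma(t))\leq\max J_c\circ\gamma-\delta .
\]
In particular $\mu(c)\geq\delta$.
\end{lem}

\begin{proof}
Let $c'\in(c,c_*)$, $\ve=\min(\ve_1(c'),\tE(1+w_0))$ and $\delta=(1-c/c')\ve/3$. If $\tE(\gamma(t))\leq\delta$, there is a first $t'>t$ with $\tE(\gamma(t'))=\ve$. The degree of $\gamma$ is constant on $[t,t']$, so Corollary~\ref{cor:small} gives
\[
J_c(\gamma(t'))-J_c(\gamma(t))\geq(1-c/c')\ve-2\delta=\delta .
\]
The last assertion is the case $t=0$.
\end{proof}

\begin{prop}\label{prop:PS}
Let $c\in(c_0,c_*)$ and $\mu=\mu(c)$. There are $u_n\in1+H^{2s}$ such that
\begin{gather}
J_c(u_n)\to\mu,\qquad r_n:=Au_n-F(u_n)\to0\ \text{ in }L^2,\qquad\liminf\tE(u_n)>0,\label{PS1}\\
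2sK_\perp(u_n)\to(N-1)\mu,\label{PS2}\\
(2s-1)K(u_n)-V(u_n)=(N-1)\mu+o\big(\tE(u_n)^{1/2}\big).\label{PS3}
\end{gather}
For almost every $c$, the sequence can be chosen with $\tE(u_n)$ bounded.
\end{prop}

\begin{proof}
Choose $\ve_n\to0^+$ and $\gamma_n\in\cG$ with $\max J_c\circ\gamma_n\leq\mu+\ve_n$. Let $S_n$ be the set of points of $\gamma_n$ at which $J_c\geq\mu-\ve_n$. By Lemma~\ref{lem:barrier}, $\tE>\delta$ on $S_n$ for large $n$.

The function $\sigma\mapsto\sigma\mu(1/\sigma)=\inf_\cG\max(\sigma\tE-P)$ is nondecreasing, hence differentiable almost everywhere. If it is differentiable at $1/c$, we take almost optimal paths for $\sigma=1/c+1/n$. They satisfy $J_c+\frac cn\tE\leq\mu+\frac cnB$ for some constant $B>0$. With these paths and $\ve_n=cB/n$, we also have $\tE\leq2B$ on $S_n$.

Let $T_{\alpha,\beta}u(x)=u(e^{-\alpha}x_1,e^{-\beta}x_\perp)$ and $\Phi(u,\alpha,\beta)=J_c(T_{\alpha,\beta}u)$. For $u=1+w$,
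\[
\Phi=e^{\alpha+(N-1)\beta}\Big(\frac12\int\big(e^{-2\alpha}\xi_1^2+e^{-2\beta}|\xi_\perp|^2\big)^s|\hat w|^2+V(u)\Big)-c\,e^{(N-1)\beta}p(w).
\]
So $\Phi$ is of class $C^1$ on $(1+H^s)\times\R^2$, and
\begin{equation}\label{dPhi}
\partial_\alpha\Phi=\big(\tE-2sK_1\big)(T_{\alpha,\beta}u),\qquad\partial_\beta\Phi=\big((N-1)J_c-2sK_\perp\big)(T_{\alpha,\beta}u).
\end{equation}
We claim that, for large $n$, there is a point within distance $2\sqrt{\ve_n}$ of $S_n\times\{(0,0)\}$ at which $|\Phi-\mu|\leq2\ve_n$ and $\norm{\Phi'}<8\sqrt{\ve_n}$. If not, the quantitative deformation lemma \cite[Lemma~2.3]{Willem} gives a continuous map of $(1+H^s)\times\R^2$ into itself that does not increase $\Phi$, fixes the points where $|\Phi-\mu|>2\ve_n$, and sends $S_n\times\{(0,0)\}$ into $\{\Phi\leq\mu-\ve_n\}$. We apply it to the path $(\gamma_n,0,0)$ and compose with the continuous map $(u,\alpha,\beta)\mapsto T_{\alpha,\beta}u$. The result is a path in $\cG$ on which $J_c\leq\mu-\ve_n$, which is impossible.

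Let $v_n$ be the image under $(u,\alpha,\beta)\mapsto T_{\alpha,\beta}u$ of the point just found. Its parameters $\alpha,\beta$ tend to zero. Hence $J_c(v_n)\to\mu$, $J_c'(v_n)\to0$ in $H^{-s}$, and $\liminf\tE(v_n)\geq\delta$. In the differentiable case $\tE(v_n)$ is bounded. The second formula in \eqref{dPhi} gives \eqref{PS2} for $v_n$, and the sum of the two gives \eqref{PS3}.

It remains to improve the residual. Take $\lambda$ so large that $A+\lambda$ is an isomorphism from $H^s$ to $H^{-s}$. Set $z_n=(A+\lambda)^{-1}J_c'(v_n)$ and $u_n=v_n-z_n$. Then $z_n\to0$ in $H^s$ and
\[
Au_n-F(u_n)=\lambda z_n+F(v_n)-F(u_n)\to0\quad\text{in }L^2 .
\]
In particular $u_n\in1+H^{2s}$. When we pass from $v_n$ to $u_n$, each of $J_c$, $K^{1/2}$, $K_\perp^{1/2}$ and $V^{1/2}$ changes by $o(1)$, so the other properties are preserved.
\end{proof}

To bound the energy at every speed we use the following inequality in the transverse variables. This is the only place where we need $N\geq3$.

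\begin{lem}\label{lem:level}
Let $j\geq2$ and $\ve,C_1>0$. There is $C$ such that every nonnegative $\rho\in H^1(\R^j)$ with $\norm{\nabla\rho}_2\leq C_1$ satisfies
\[
\int\rho^2\leq C\Big(1+\int_{\{\rho\leq\ve\}}\rho^2\Big).
\]
\end{lem}

\begin{proof}
Let $I$ be the last integral and $\Omega=\{\rho>\ve\}$. The Sobolev inequality in $W^{1,1}$, applied to $\min(\rho,\ve)^2$, gives $\ve^2|\Omega|^{(j-1)/j}\leq CI^{1/2}$. Since $(j-1)/j\geq1/2$, it follows that $|\Omega|\leq C(1+I)$. By the Faber--Krahn inequality, $\int(\rho-\ve)_+^2\leq C|\Omega|^{2/j}$. Hence $\int_\Omega\rho^2\leq C(1+|\Omega|)$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:bounded}
If $N\geq3$ and $c\in(c_0,c_*)$, every sequence as in Proposition~\ref{prop:PS} has bounded energy $\tE$.
\end{prop}

\begin{proof}
Suppose that $E_n:=\tE(u_n)\to\infty$ along a subsequence. By \eqref{PS3}, $V(u_n)\geq E_n/C$ for large $n$.

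\emph{Step 1: the transverse derivatives are bounded.} We differentiate \eqref{param}, with $Au_n=F(u_n)+r_n$. Since $F$ is Lipschitz, \eqref{GR} gives
\[
\norm{\nabla_\perp u_n}_2\leq CR^{1-s}K_\perp(u_n)^{1/2}+CR^{-2s}\norm{\nabla_\perp u_n}_2+CR^{1-2s}\norm{r_n}_2 .
\]
The left-hand side is finite because $H^{2s}\subset H^1$. Fixing $R$ large and using \eqref{PS2}, we get $\norm{\nabla_\perp u_n}_2\leq C$.

\emph{Step 2: choice of a line and of a point on it.} Let $Q'=(-\frac12,\frac12)^{N-1}$, and define $\rho_n\geq0$ on $\R^{N-1}$ by
\[
\rho_n(y)^2=\int_\R V_{u_n}(x_1,y)\,dx_1=\int_{\R\times(y+Q')}g(u_n)^2 .
\]
Then $\norm{\rho_n}_2^2=V(u_n)$ and $\norm{\nabla\rho_n}_2\leq\norm{\nabla_\perp g(u_n)}_2\leq C$. Let $\ve_0$ be the constant in Corollary~\ref{cor:nonvan}(ii). By Lemma~\ref{lem:level}, for large $n$,
\[
\int_{\{\rho_n\leq\ve_0\}}\rho_n^2\geq E_n/C .
\]
On the other hand, the function
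\[
\beta_n=\omega*\big(\Gamma(u_n)+E_n|\nabla_\perp u_n|^2+E_n|r_n|^2\big)
\]
satisfies $\int\beta_n\leq CE_n$. We apply \eqref{select} on the set $\{\rho_n\leq\ve_0\}$. This gives a constant $M$, independent of $n$, and points $y_n$ such that
\begin{equation}\label{line}
0<\rho_n(y_n)\leq\ve_0,\qquad\int_\R\beta_n(x_1,y_n)\,dx_1\leq M\rho_n(y_n)^2 .
\end{equation}
We apply \eqref{select} once more, on the line $x_\perp=y_n$. After a translation, \eqref{line} holds with $y_n=0$, and
\begin{equation}\label{point}
0<V_{u_n}(0)\leq\ve_0^2,\qquad\beta_n(0)\leq MV_{u_n}(0).
\end{equation}
Since $E_n\to\infty$, Lemma~\ref{lem:gap} applies, and $\liminf V_{u_n}(0)>0$.

\emph{Step 3: the limit.} By \eqref{point}, \eqref{poinc} and Lemma~\ref{lem:loc}, a subsequence converges almost everywhere and in $L^2_{\rm loc}$ to a solution $u$ of $Au=F(u)$. By \eqref{point} again, $\nabla_\perp u_n\to0$ in $L^2_{\rm loc}$, so $u(x)=U(x_1)$. Integrating $k$ in the transverse variables yields the kernel of the one-dimensional operator. Hence $U$ solves the one-dimensional equation, and $\Gamma(u)(x)=\Gamma(U)(x_1)$. By \eqref{line} and Fatou's lemma,
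\[
\norm\omega_1K(U)=\int_\R\big(\omega*\Gamma(u)\big)(x_1,0)\,dx_1\leq M\ve_0^2,\qquad V(U)=\int_{\R\times Q'}W(u)\leq\ve_0^2 .
\]
But $V(U)\geq V_u(0)=\lim V_{u_n}(0)>0$. This contradicts Corollary~\ref{cor:nonvan}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:speed}]
By Propositions~\ref{prop:PS} and~\ref{prop:bounded}, for every $c\in(c_0,c_*)$ if $N\geq3$, and for almost every such $c$ if $N\leq2$, there is a sequence satisfying \eqref{PS1}--\eqref{PS3} with $\tE(u_n)$ bounded. Fix such a speed, and assume that \eqref{TW} has no nonconstant solution in $C_b^\infty$ with finite energy.

Let $(x_n)$ be any sequence of points. By \eqref{poinc}, Lemma~\ref{lem:loc} and Fatou's lemma, a subsequence of $u_n(\cdot+x_n)$ converges in $L^2_{\rm loc}$ to a solution of $Au=F(u)$ with $\tE(u)<\infty$. By Lemma~\ref{lem:reg} and our assumption, $u$ is a constant of modulus one. If $N\geq2$, Sobolev's inequality forces $u=1$. Since the $x_n$ are arbitrary, we obtain
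\[
\norm{V_{u_n}}_\infty\to0,\qquad\text{and}\qquad\sup_x\norm{u_n-1}_{L^2(x+Q)}\to0\quad\text{if }N\geq2 .
\]
It follows that $V(u_n)\to0$, because a subsequence with $V(u_n)$ bounded away from zero would contradict Corollary~\ref{cor:nonvan}(i).

If $N=1$, then \eqref{PS3} gives $K(u_n)\to0$ as well, contrary to \eqref{PS1}. If $N\geq2$, Lemmas~\ref{lem:pair} and~\ref{lem:landau} give $P(u_n)\to0$, so $K(u_n)\to\mu$. Then \eqref{PS3} becomes $(2s-1)\mu=(N-1)\mu$ in the limit. This is impossible, since $\mu>0$ and $2s<N$.
\end{proof}

\section{Properties of the minimizing curve}\label{sec:curve}
In the rest of the paper $N\geq2$. We first study the truncated problem
\[
e(q)=\inf\{\tE(u):u\in\tcE,\ P(u)=q\},\qquad q\in\R .
\]
Complex conjugation shows that $e$ is even. By Lemma~\ref{lem:test}(ii),
\begin{equation}\label{upper}
0\leq e(q)\leq\Emin(q)\leq c_*q\quad\text{for }q\geq0 .
\end{equation}

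Let $\nu$ be a unit vector orthogonal to $e_1$, and let $t\in\R$. We denote by $u^\pm$ the function that is symmetric about the hyperplane $\{x\cdot\nu=t\}$ and agrees with $u$ on $\{\pm(x\cdot\nu-t)>0\}$.

\begin{lem}\label{lem:reflect}
If $u\in\tcE$, then $u^\pm\in\tcE$ and
\[
P(u^+)+P(u^-)=2P(u),\qquad\tE(u^+)+\tE(u^-)\leq2\tE(u).
\]
The inequality is strict unless $u$ is symmetric about the hyperplane. Moreover, $P(u^+)$ is a continuous function of $t$, with limits $2P(u)$ at $-\infty$ and $0$ at $+\infty$.
\end{lem}

\begin{proof}
Clearly $V(u^+)+V(u^-)=2V(u)$. For the inequality of \cite{LM} on $K$, we recall a short argument. By the extension theorem of \cite{CS}, if $w\in L^{2^*}$ and $K(w)<\infty$, then $K(w)$ is a fixed multiple of the least value of $\int_{\R^N\times(0,\infty)}z^{1-2s}|\nabla U|^2$ among the functions $U$ with trace $w$. The minimizer solves $\operatorname{div}(z^{1-2s}\nabla U)=0$, so it is real analytic for $z>0$. The reflections $U^\pm$ have traces $w^\pm$, whence $K(w^+)+K(w^-)\leq2K(w)$. In case of equality $U^+$ is also a minimizer, hence analytic, and so $U^+=U$. We apply this to $w=u-1$.

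Let $(\theta,v)$ be the pair of Lemma~\ref{lem:pair}. By Fubini's theorem, $P(u)=\int_{\R^{N-1}}\varpi(y)\,dy$, where $\varpi(y)=\cP(\theta(\cdot,y),v(\cdot,y))$ is an integrable function. By the first part of the proof $v^\pm\in H^s$, so $(\theta^\pm,v^\pm)$ is a polar pair for $u^\pm$. Therefore $P(u^\pm)=2\int_{\{\pm(y\cdot\nu-t)>0\}}\varpi$, and the assertions on $P$ follow.
\end{proof}

\begin{prop}\label{prop:concave}
On $[0,\infty)$, the function $e$ is continuous, concave and nondecreasing. The ratio $e(q)/q$ tends to $c_*$ as $q\to0^+$ and to $0$ as $q\to\infty$. The number $q_*=\max\{q\geq0:e(q)=c_*q\}$ is finite, and
\begin{equation}\label{subadd}
e(q)<e(q')+e(q-q')\quad\text{whenever }q>q_*\text{ and }0<q'<q .
\end{equation}
\end{prop}

\begin{proof}
Let $q_1,q_2>0$ and $P(u)=(q_1+q_2)/2$. By Lemma~\ref{lem:reflect}, some hyperplane gives $P(u^+)=q_1$ and $P(u^-)=q_2$, so that $e(q_1)+e(q_2)\leq2\tE(u)$. Thus $e$ is midpoint concave on $(0,\infty)$. In view of \eqref{upper}, it is continuous and concave on $[0,\infty)$. Being nonnegative, it is also nondecreasing.

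The limit at $0$ follows from \eqref{upper} and Corollary~\ref{cor:small}. The ratio $e(q)/q$ is nonincreasing, and its infimum is zero by Lemma~\ref{lem:test}(i). Finally, let $0<q'<q$. If $e(q')/q'=e(q)/q$, concavity forces $e$ to be linear on $[0,q]$. Its slope is then $c_*$, so $q\leq q_*$. Hence for $q>q_*$ we have $e(q')>\frac{q'}qe(q)$, and likewise with $q-q'$ in place of $q'$. The sum of the two inequalities is \eqref{subadd}.
\end{proof}

\section{Compactness of the minimizing sequences and proof of Theorem~\ref{thm:curve}}\label{sec:compact}
The set $\tcE$ need not be an affine space. We therefore perform the splitting of Brezis and Lieb \cite{BL} on polar pairs.

\begin{lem}\label{lem:split}
Let $u_n\in\tcE$ have bounded energy $\tE$ and converge almost everywhere to $u$. Then $u\in\tcE$, and along a subsequence there are $\tilde u_n\in\tcE$ such that
\[
X(u_n)=X(u)+X(\tilde u_n)+o(1)\quad\text{for }X=K,\ V,\ P .
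\]
\end{lem}

\begin{proof}
Fatou's lemma gives $u\in\tcE$. Let $(\theta_n,v_n)$ be the pairs of Lemma~\ref{lem:pair}. Along a subsequence, $\theta_n\to\theta$ in $C^1_{\rm loc}$ and $\nabla\theta_n\rightharpoonup\nabla\theta$ in $L^2$, while $v_n\to v$ weakly in $H^s$, strongly in $L^2_{\rm loc}$ and almost everywhere. The limit $(\theta,v)$ is a polar pair for $u$, with $\theta\in L^{2^*}\cap W^{2,\infty}$ and $K(\theta)<\infty$. In particular $\theta$ and $\nabla\theta$ tend to zero at infinity. Set
\[
\tilde\theta_n=\theta_n-\theta,\qquad\tilde v_n=v_n-v,\qquad\tilde u_n=e^{i\tilde\theta_n}(1+\tilde v_n)\in1+L^{2^*}.
\]
Observe that $\int|v||\tilde v_n|\to0$. Since $\nabla W$ is Lipschitz and $W(1)=0$,
\[
|W(1+v_n)-W(1+v)-W(1+\tilde v_n)|\leq C|v||\tilde v_n|,
\]
which proves the claim for $V$. For $P$, weak convergence gives $p(v_n)=p(v)+p(\tilde v_n)+o(1)$. The remaining cross terms are
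\[
\int\langle v,\tilde v_n\rangle\,\partial_1\theta_n,\qquad\frac12\int(2\Re v+|v|^2)\,\partial_1\tilde\theta_n,\qquad\frac12\int(2\Re\tilde v_n+|\tilde v_n|^2)\,\partial_1\theta,
\]
and they tend to zero by the convergences above.

We turn to $K$. Consider the function of $(x,h)$
\[
D_n=e^{-i\theta_n}\delta_hu_n=(e^{i\delta_h\theta_n}-1)\big(1+v_n(\cdot+h)\big)+\delta_hv_n,
\]
whose squared norm in $Y=L^2(k(h)\,dx\,dh)$ is $4K(u_n)$. Define $D$ and $\tilde D_n$ in the same way from $u$ and $\tilde u_n$. With $\alpha=e^{i\delta_h\theta}-1$ and $\beta_n=e^{i\delta_h\tilde\theta_n}-1$, we have
\[
D_n-D-\tilde D_n=\alpha\beta_n+(1+\beta_n)\,\alpha\,\tilde v_n(\cdot+h)+(1+\alpha)\,\beta_n\,v(\cdot+h).
\]
The first term tends to zero in $Y$ by dominated convergence, because $\alpha\in Y$. The squared norms of the other two are $4\int\Gamma(e^{i\theta})|\tilde v_n|^2$ and $4\int\Gamma(e^{i\tilde\theta_n})|v|^2$. The former tends to zero since $\Gamma(e^{i\theta})\in L^1\cap L^\infty$ and $|\tilde v_n|^2\rightharpoonup0$ in $L^{2^*/2}$. The latter tends to zero since $\Gamma(e^{i\tilde\theta_n})$ is uniformly bounded and converges to zero pointwise. Thus $\tilde D_n$ is bounded in $Y$, and $\tilde u_n\in\tcE$. As $\tilde D_n\to0$ almost everywhere, it also tends to zero weakly in $Y$, and the claim for $K$ follows.
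\end{proof}

\begin{prop}\label{prop:compact}
Let $q>q_*$, and let $u_n\in\tcE$ satisfy $P(u_n)\to q$ and $\tE(u_n)\to e(q)$. After translations and extraction, $u_n\to u$ almost everywhere and $K(u_n-u)\to0$, where $u\in\tcE$, $P(u)=q$ and $\tE(u)=e(q)$.
\end{prop}

\begin{proof}
If $\sup_x\norm{u_n-1}_{L^2(x+Q)}\to0$, Lemmas~\ref{lem:pair} and~\ref{lem:landau} give $cq\leq e(q)$ for all $c<c_*$. This is false for $q>q_*$. Hence, after translations and extraction, $u_n\to u\not\equiv1$ in $L^2_{\rm loc}$ and almost everywhere. By Lemma~\ref{lem:split}, with $q'=P(u)$,
\[
e(q)=\tE(u)+\lim\tE(\tilde u_n)\geq\tE(u)+e(q-q'),\qquad\tE(u)>0 .
\]
The monotonicity of $e$ excludes $q'\leq0$, and \eqref{subadd} excludes $0<q'<q$. So $q'\geq q$ and $\tE(u)\geq e(q)$. It follows that $\tE(u)=e(q)$ and $\tE(\tilde u_n)\to0$. By Corollary~\ref{cor:small}, $P(\tilde u_n)\to0$, that is, $q'=q$. Finally $K(u_n)\to K(u)$, which together with the convergence almost everywhere gives $K(u_n-u)\to0$.
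\end{proof}

\begin{prop}\label{prop:EL}
The infimum $e(q)$ is not attained for $0<q<q_*$, and $e$ is strictly concave on $[q_*,\infty)$. For $q>q_*$, every minimizer $u$ solves $Au=F(u)$ with a speed satisfying
\[
0<e'(q^+)\leq c\leq e'(q^-)<c_*,
\]
and after a translation it depends only on $x_1$ and $|x_\perp|$. Moreover $\Emin=e$ on $[0,\infty)$.
\end{prop}

\begin{proof}
Let $u$ be a minimizer at some $q>0$. By Lemma~\ref{lem:reflect}, $u$ is symmetric about every hyperplane parallel to $e_1$ for which
\begin{equation}\label{equal}
e(P(u^+))+e(P(u^-))=2e(q).
\end{equation}
If $e$ were affine near $q$, this would hold for two distinct parallel hyperplanes. Then $u$ would be periodic, which is impossible since $0\neq u-1\in L^{2^*}$. Together with Proposition~\ref{prop:compact}, this proves the first sentence. As $e$ is nondecreasing, strict concavity gives $e'(q^+)>0$ for $q>q_*$. We also have $e'(q^-)\leq e(q)/q<c_*$.

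Equality \eqref{equal} holds whenever $P(u^+)=P(u^-)$. So, after a translation, $u$ is even in each of $x_2,\dots,x_N$. For any hyperplane containing the $x_1$-axis we then have $u^-(x_1,x_\perp)=u^+(x_1,-x_\perp)$, and hence $P(u^+)=P(u^-)$. Thus $u$ is symmetric about all these hyperplanes.

Since $\partial_1u\neq0$, formula \eqref{dP} and the Lagrange multiplier rule on $u+H^s$ give $c\in\R$ with $Au=F(u)$. Choose $w\in C_c^\infty$ such that $\int\langle-i\partial_1u,w\rangle=1$. Then
\[
e(q)+ct+o(t)=\tE(u+tw)\geq e\big(q+t+t^2p(w)\big),
\]
and letting $t\to0^\pm$ we get $e'(q^+)\leq c\leq e'(q^-)$. Lemma~\ref{lem:reg} now shows that $E(u)=\tE(u)$, so $\Emin(q)=e(q)$ for $q>q_*$. For $q\leq q_*$ this equality follows from \eqref{upper}.
\end{proof}

It remains to see that the threshold is positive. The reason is that three wave vectors close to $\pm\kappa_*e_1$ cannot add up to zero.

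\begin{prop}\label{prop:threshold}
We have $q_*>0$.
\end{prop}

\begin{proof}
Suppose that $q_*=0$. For each $q>0$ let $u$ be a minimizer, so that $E(u)<c_*P(u)$. Below, $o(1)$ refers to the limit $q\to0$. By Lemma~\ref{lem:reg} the minimizers are uniformly Lipschitz, and $\norm{u-1}_{2^*}=o(1)$. We can therefore write $u=e^w$, with $w=a+ib$ tending to zero at infinity, $\nabla w\in L^2$, and
\[
\norm w_\infty=o(1),\qquad\norm w_*^2:=K(w)+\norm a_2^2=o(1).
\]
Using the polar pair $(b,e^a-1)$, we find $E(u)-c_*P(u)=\cQ(w)+\cR(w)$, where
\begin{gather*}
\cQ(w)=\norm w_*^2-c_*\int a\,\partial_1b,\\
\cR(w)=\int\phi_1(a)+\int\phi_2(a)\,\partial_1b+\iint k(h)\,\phi_3\big(a+a(\cdot+h),\delta_hw\big)\,dx\,dh,
\end{gather*}
with $\phi_1(a)=\frac14(e^{2a}-1)^2-a^2$, $\phi_2(a)=-\frac{c_*}2(e^{2a}-1-2a)$ and $\phi_3(\sigma,z)=e^\sigma|\sinh\frac z2|^2-\frac14|z|^2$.

Let $\xi_*=\kappa_*e_1$. Take a smooth, real, even Fourier multiplier that equals one near $\pm\xi_*$ and is supported within distance $\kappa_*/4$ of these points. Let $w_0=a_0+ib_0$ be the image of $w$ under it, and $w_1=a_1+ib_1=w-w_0$. The ratio
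\[
\tau(\xi)=c_*|\xi_1|\big(|\xi|^{2s}(|\xi|^{2s}+2)\big)^{-1/2}
\]
tends to zero at the origin and at infinity. Its maximum value $1$ is attained only at $\pm\xi_*$, and nondegenerately. Hence $1-\tau(\xi)\geq C^{-1}\min(1,|\xi-\xi_*|^2,|\xi+\xi_*|^2)$, while
\[
\cQ(w)\geq\frac12\int(1-\tau)\big((|\xi|^{2s}+2)|\hat a|^2+|\xi|^{2s}|\hat b|^2\big).
\]
Write $w_0=\sum_\pm e^{\pm i\xi_*\cdot x}\zeta_\pm$, with $\hat\zeta_\pm$ supported in $\{|\xi|\leq\kappa_*/4\}$. Then $\norm{w_1}_*^2+\norm{\nabla\zeta_\pm}_2^2\leq C\cQ(w)$. As $N\geq2$, we have $\norm{\zeta_\pm}_4\leq C\norm{\zeta_\pm}_{\dot H^{N/4}}\leq C\norm{\zeta_\pm}_{\dot H^{1/2}}$. By interpolation,
\begin{equation}\label{Qbounds}
\norm{w_0}_4^4\leq C\norm{w_0}_2^2\,\cQ(w)=o(1)\,\cQ(w),\qquad\norm{w_1}_*^2\leq C\cQ(w).
\end{equation}
Bernstein's inequality gives $\norm{\nabla w_0}_r\leq C\norm{w_0}_r$ for $r=4,\infty$, and hence $\norm{\delta_hw_0}_r\leq C\min(1,|h|)\norm{w_0}_r$. Consequently
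\begin{equation}\label{bern}
\norm{\Gamma(w_0)}_2\leq C\norm{w_0}_4^2,\qquad\norm{\Gamma(w_0)}_\infty+\norm{w_0}_{W^{1,\infty}}+\norm{w_1}_\infty=o(1).
\end{equation}

The cubic terms in the expansion of $\cR(w_0)$ integrate to zero in $x$, because of the support of $\hat w_0$. So $|\cR(w_0)|\leq C\norm{w_0}_4^4$. We claim that
\begin{equation}\label{Rdiff}
|\cR(w)-\cR(w_0)|\leq C\norm{w_0}_4^2\norm{w_1}_*+o(1)\norm{w_1}_*^2 .
\end{equation}
For the first term of $\cR$, this follows from $|\phi_1(a)-\phi_1(a_0)|\leq C(a_0^2+a_1^2)|a_1|$. For the second, the difference is at most
\[
C\int(|a_0|+|a_1|)|a_1||\partial_1b_0|+C\norm{\phi_2(a)}_{H^s}K(b_1)^{1/2},
\]
and, by \eqref{bern},
\[
\norm{\phi_2(a)}_{H^s}^2\leq C\int\big(a^4+a^2\Gamma(w_0)+a^2\Gamma(w_1)\big)\leq C\norm{w_0}_4^4+o(1)\norm{w_1}_*^2 .
\]
For the third, let $\sigma_j=a_j+a_j(\cdot+h)$ and $z_j=\delta_hw_j$. Near the origin, $|\partial_\sigma\phi_3|\leq C|z|^2$ and $|\nabla_z\phi_3|\leq C(|\sigma|+|z|)|z|$. So the two integrands differ by at most
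\[
C|\sigma_1||z_0|^2+C\big(|w_0|+|w_0(\cdot+h)|\big)|z_0||z_1|+o(1)|z_1|^2 .
\]
The integral of this against $k$ is bounded by $C\int|a_1|\Gamma(w_0)+C\big(\int|w_0|^2\Gamma(w_0)\big)^{1/2}K(w_1)^{1/2}+o(1)K(w_1)$. With \eqref{bern}, this proves \eqref{Rdiff}.

By \eqref{Qbounds}, we conclude that $|\cR(w)|\leq o(1)\cQ(w)$. Thus $E(u)\geq c_*P(u)$ for small $q$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
We have $\Emin=e$ and $\tE\leq E$. Hence minimizers and minimizing sequences for $E$ are also minimizers and minimizing sequences for $\tE$. Conversely, for $q>q_*$ the minimizers for $\tE$ belong to $\cS_q$, by Proposition~\ref{prop:EL} and Lemma~\ref{lem:reg}. All the assertions now follow from Lemma~\ref{lem:reg} and Propositions~\ref{prop:concave}, \ref{prop:compact}, \ref{prop:EL} and~\ref{prop:threshold}, except for the convergence of $|u_n|^2$ in (ii). There we know that $E(u_n)\to E(u)$ and $K(u_n)\to K(u)$, so $\norm{1-|u_n|^2}_2\to\norm{1-|u|^2}_2$. Since $u_n\to u$ almost everywhere, $|u_n|^2-|u|^2\to0$ in $L^2$.
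\end{proof}

\section{Stability}\label{sec:stab}
We assume here that $2\leq N<4s$, so that $H^s\subset L^4$. We need a Strichartz estimate with loss of derivatives, of the kind used for decaying data in \cite{HS15}. There is $r>2$ such that
\begin{equation}\label{strich}
\norm{e^{-itL}w}_{L^r([-1,1],L^\infty)}\leq C\norm w_{H^s}.
\end{equation}
Indeed, the Hessian of $|\xi|^{2s}$ is nondegenerate away from the origin. By stationary phase, the restriction of $e^{-itL}$ to frequencies of size $\lambda\geq1$ maps $L^1$ to $L^\infty$ with norm at most $C\lambda^N(1+\lambda^{2s}|t|)^{-N/2}$. For $r>2$, the $TT^*$ argument and Young's inequality in time show that it maps $L^2$ to $L^r_tL^\infty_x$ with norm at most $C\lambda^{N/2-2s/r}$. Since $N<4s$, the exponent is smaller than $s$ when $r$ is close to $2$. We sum over dyadic $\lambda$ and use Bernstein's inequality for the low frequencies to obtain \eqref{strich}.

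\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Let $U=\varphi*\Psi_0$. By \eqref{moll} and $K(\Psi_0)<\infty$, we have $U\in C_b^\infty\cap\cE$ and $\Psi_0-U\in H^s$, and the functions $\nabla U$, $LU$ and $1-|U|^2$ belong to $H^j$ for all $j$. With $\Psi=U+w$, equation \eqref{FGP} becomes
\[
i\partial_tw-Lw=\cN(w):=LU-(1-|U+w|^2)(U+w).
\]
Here $\cN$ is a cubic polynomial in $w$ and $\bar w$ with coefficients in $C_b^\infty$, and $\cN(0)\in H^2$. For $\sigma\in\{s,2\}$, the product estimate $\norm{vw}_{H^\sigma}\leq C(\norm v_\infty\norm w_{H^\sigma}+\norm v_{H^\sigma}\norm w_\infty)$ gives
\begin{equation}\label{tame}
\norm{\cN(w)}_{H^\sigma}\leq C(1+\norm w_\infty^2)(1+\norm w_{H^\sigma}).
\end{equation}
Let $I=[-T,T]$ with $T\leq1$. The same product estimate shows that $\cN$ is Lipschitz from bounded subsets of $C(I,H^s)\cap L^r(I,L^\infty)$ to $L^1(I,H^s)$, with a constant $O(T^{1-2/r})$. By \eqref{strich} and Duhamel's formula, the contraction principle gives a solution that depends continuously on $w(0)$, with $T$ depending only on $U$ and $\norm{w(0)}_{H^s}$. Uniqueness in the stated class follows from Gronwall's inequality for the $L^2$ norm of the difference of two solutions.

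By \eqref{tame}, data in $H^2$ give $w\in C(I,H^2)\cap C^1(I,L^2)$. For such solutions, using \eqref{dP},
\[
\frac d{dt}E(\Psi)=\int\langle i\partial_t\Psi,\partial_t\Psi\rangle=0,\qquad
\frac d{dt}P(\Psi)=\int\big\langle\partial_1\Psi,L\Psi-(1-|\Psi|^2)\Psi\big\rangle=0,
\]
and
\[
\Big|\frac d{dt}\norm w_2^2\Big|\leq2\big(\norm{LU}_2+2\norm U_\infty E(\Psi)^{1/2}\big)\norm w_2 .
\]
By density, the two conservation laws and the resulting linear bound on $\norm{w(t)}_2$ extend to data in $H^s$. Since $K(w)^{1/2}\leq E(\Psi_0)^{1/2}+K(U)^{1/2}$, the norm $\norm{w(t)}_{H^s}$ stays bounded on bounded intervals, and the solution is global.

For the stability we argue as in \cite{CL}. We first check that $P$ is continuous on $(\cE,d)$. Let $d(u_n,u)\to0$. Then $u_n\to u$ almost everywhere along subsequences, by Sobolev's inequality. Also $\tE(u_n)\to\tE(u)$, because $g(z)$ is a Lipschitz function of $|z|^2$. In Lemma~\ref{lem:split} we thus have $\tE(\tilde u_n)\to0$, and Corollary~\ref{cor:small} yields $P(u_n)\to P(u)$.

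Now suppose that there are solutions $\Psi_n$ and times $t_n$ with $d(\Psi_n(0),\cS_q)\to0$ and $d(\Psi_n(t_n),\cS_q)\geq\ve$. By Theorem~\ref{thm:curve}(ii), $\cS_q$ is compact up to translations. So we may assume that $\Psi_n(0)$ converges in $(\cE,d)$ to an element of $\cS_q$. By continuity and conservation, $E(\Psi_n(t_n))\to\Emin(q)$ and $P(\Psi_n(t_n))\to q$. Theorem~\ref{thm:curve}(ii) then gives $d(\Psi_n(t_n),\cS_q)\to0$ along a subsequence, which is a contradiction.
\end{proof}

\end{document}
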